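\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Md}{\check{\mathcal M}}
\newcommand{\Nd}{\check{\mathcal N}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sH}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\newcommand{\sK}{\mathcal K}
\newcommand{\sT}{\mathcal T}
\newcommand{\sO}{\mathcal O}
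\newcommand{\sX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\FM}{\operatorname{FM}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Very stable parabolic Higgs bundles and their mirrors]{Very Stable Parabolic Higgs Bundles and Their Mirrors over the Whole Hitchin Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group. We construct a Poincar\'e line bundle between the strongly parabolic Hitchin systems with full flags for $G$ and for its Langlands dual, on a curve of genus at least two. It is defined wherever one of the two Hitchin maps is smooth, and so reaches every fiber, including the nilpotent cone. With it we prove Gonz\'alez's conjecture on the mirror line bundles of very stable upward flows, for every $G$ and over the whole Hitchin base. We also compute the mirror vector bundles of the other very stable upward flows of Borel type.
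\end{abstract}

\maketitle

\section{Introduction}

Hausel and Thaddeus \cite{HT} found that the generic fibers of the Hitchin systems for $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ are dual, and Donagi and Pantev \cite{DP} extended this to all Langlands dual groups. Mirror symmetry then acts on branes by a Fourier--Mukai transform along the fibers. Hausel and Hitchin \cite{HH} computed this transform for a distinguished class of Lagrangians, the upward flows of very stable Higgs bundles, and obtained vector bundles built from the universal bundle.

This paper deals with the parabolic case. Gonz\'alez \cite{Go} classified the very stable strongly parabolic $G$-Higgs bundles of Borel type. For those whose upward flow is a section of the Hitchin map, he conjectured an explicit mirror line bundle on the dual moduli space \cite[Conjecture 5.1]{Go}. He verified the formula for $G=\mathrm{PGL}_n$ over the locus of smooth spectral curves. Two difficulties stand in the way of the general statement. The cameral curves are in general singular, so the duality theorem of \cite{DP} does not apply. Moreover, the generic fibers cannot distinguish the proposed line bundle from infinitely many others (Remark \ref{rem:generic}). We overcome both by letting the eigenvalues of the residues move away from zero.

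We now fix the notation. Let $C$ be a smooth connected projective complex curve of genus $g\geq 2$, let $D\neq0$ be a reduced effective divisor, and put $L=K_C(D)$. Let $G$ be a connected semisimple group with center $Z(G)$, opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. We write $\beta_i$ for the simple roots and $\omega_i^\vee$ for the fundamental coweights. Objects attached to the Langlands dual group $\check G$ carry a check.

A \emph{strongly parabolic Higgs bundle} is a triple $(E,\theta,Q)$. Here $E$ is a $G$-bundle on $C$, $Q_c$ is a $B$-reduction of $E_c$ for each $c\in D$, and $\theta\in H^0(C,\ad E\otimes L)$ has its residue at $c$ in the nilradical defined by $Q_c$. Let $\M$ be the stack of such triples with finite automorphism group. It contains the stable triples for every choice of weights in the open alcove. Let
\[
h:\M\to\A=\bigoplus_i H^0\big(C,L^{d_i}(-D)\big)
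\]
be the Hitchin map, the $d_i$ being the degrees of $W$, and let $\M^{\sm}$ be the open substack on which $h$ is smooth. For $c\in D$, the stack $\Md$ carries a universal $\check B$-bundle $\E_c$. Hence every $\lambda\in X_*(T)=X^*(\check B)$ gives a line bundle $\lambda(\E_c)$ on $\Md$.

A $\Gm$-fixed point \emph{of Borel type} is a triple $\xi=(E_T,\varphi,Q)$ in which $E_T$ is a $T$-bundle, the $Q_c$ are fixed by $T$, and $\varphi=\sum\varphi_i$ with $0\ne\varphi_i\in H^0(C,E_T(\g_{\beta_i})\otimes L)$. Its multiplicity at $x\in C$ is the dominant coweight
\[
\mu_x=\sum_i\ord_x(\varphi_i)\,\omega_i^\vee .
\]
We call $\mu$ \emph{minuscule} if $\langle\alpha,\mu\rangle\in\{0,1\}$ for all positive roots $\alpha$; this allows $\mu=0$. For such $\mu$, let $\bb(\mu)\supset\ft$ be the Borel subalgebra with roots
\[
\{\alpha>0:\langle\alpha,\mu\rangle=0\}\cup\{\alpha<0:\langle\alpha,\mu\rangle=-1\}.
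\]
We call $\xi$ \emph{reduced} if every $\mu_x$ is minuscule and $Q_c$ is given by $\bb(\mu_c)$ for all $c\in D$. We call it \emph{supported on $D$} if $\mu_x=0$ for $x\notin D$. A fixed point is \emph{smooth}, for given weights, if it is stable and its automorphism group is $Z(G)$. Its upward flow $W^+_\xi$ is then an affine space of dimension $\dim\A$. The main theorem of \cite{Go} says, in these terms, that a smooth fixed point of Borel type is very stable exactly when it is reduced.

A Fourier--Mukai transform needs an origin on each side. We fix reduced points $\xi^0$ for $G$ and $\check\xi^0$ for $\check G$, both supported on $D$, and write $\mu^0_c$ for the multiplicities of $\xi^0$. Such points exist by Lemma \ref{lem:exist}. Our first result provides the kernel (see Theorem \ref{thm:kernel} and Proposition \ref{prop:generic}).

\begin{theorem}\label{main1}
The Poincar\'e bundle of the generic $L$-twisted Hitchin fibers specializes, in a unique way, to a line bundle $\sK$ on
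\[
(\M^{\sm}\times_\A\Md)\ \cup\ (\M\times_\A\Md^{\sm}).
\]
Over a dense open subset of $\A$ the fibers of $h$ and $\check h$ are dual, and $\sK$ is their Poincar\'e bundle.
\end{theorem}

Let $V\to\M$ be a morphism from a scheme which is finite and flat over $\A$. We write $\FM(\sO_V)$ for the direct image, under the second projection, of the pull-back of $\sK$ to $V\times_\A\Md^{\sm}$. If $V$ maps to $\M^{\sm}$, as any section of $h$ does, the same formula defines $\FM(\sO_V)$ on all of $\Md$.

We say that $\xi$ is \emph{comparable} with $\xi^0$ if the two pairs $(E_T,\varphi)$ are isomorphic over a dense open subset of $C$. In that case $\mu_x-\mu_x^0\in X_*(T)$ for all $x$. For adjoint $G$ every $\xi$ is comparable with $\xi^0$. For other groups this is a precise form of the lifting assumption made in \cite{Go}. Some such condition is needed, because twisting by a $Z(G)$-torsor changes the upward flow but not the multiplicities.

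\begin{theorem}[Gonz\'alez's conjecture]\label{main2}
Let $\xi$ be a smooth very stable fixed point of Borel type, supported on $D$ and comparable with $\xi^0$. Then, on the whole of $\Md$,
\[
\FM(\sO_{W^+_\xi})\ \cong\ \bigotimes_{c\in D}(\mu_c-\mu^0_c)(\E_c)^{-1}.
\]
\end{theorem}

When the $\mu_c$ lie in $X_*(T)$, the right side is the conjectured bundle $\bigotimes_c\mu_c(\E_c)^{-1}$ tensored with a line bundle independent of $\xi$, as the conjecture allows.

The other very stable points give vector bundles. For $x\notin D$ and minuscule $\mu\in X_*(T)$, let $V_\mu(\E_x)$ be the vector bundle on $\Md$ attached to the universal $\check G$-bundle at $x$ and the irreducible representation of highest weight $\mu$.

\begin{theorem}\label{main3}
Let $\xi$ be any smooth very stable fixed point of Borel type which is comparable with $\xi^0$. Then, on $\Md^{\sm}$,
\[
\FM(\sO_{W^+_\xi})\ \cong\ \bigotimes_{c\in D}(\mu_c-\mu^0_c)(\E_c)^{-1}\otimes\bigotimes_{x\notin D}V_{\mu_x}(\E_x)^* .
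\]
\end{theorem}

We next compare these statements with earlier work. Duality for parabolic Hitchin systems was predicted by Gukov and Witten \cite{GW}. For generic fibers it was established by Biswas and Dey \cite{BD} in type $A$, and studied by Wang, Wen and Wen \cite{WWW} in types $B$ and $C$. The only duality theorem we use is the one for smooth cameral curves, due to Donagi and Pantev, in the form given by Chen and Zhu \cite{CZ}. Theorem \ref{main3} is the parabolic analogue, for general $G$, of \cite[Theorem 1.5]{HH}. The description of upward flows by Hecke modifications of a Hitchin section comes from \cite{HH} and \cite{Go}.

Poincar\'e sheaves on singular fibers were constructed by Arinkin \cite{Ar} for compactified Jacobians, and Arinkin and Fedorov \cite{AF} constructed a partial transform for general $G$ without parabolic structure. Passing to variable eigenvalues in order to make a family of fibers irreducible in codimension one is a familiar device in Springer theory; see \cite{BR}, and \cite{Yun} for the parabolic Hitchin fibration. Our knowledge of the singular fibers comes from Ng\^o \cite{Ngo}.

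Here is the plan of the paper. Section \ref{sec2} sets up the weakly parabolic Hitchin system, in which the eigenvalues vary. In Section \ref{sec3} we show that a line bundle on it is determined by its restriction over any dense open subset of the base. Section \ref{sec4} constructs $\sK$. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{sec5} and \ref{sec6}. The Appendix contains two lemmas on generic cameral curves.

\begin{remark}
Sign conventions for $\mu_x$ and for the Poincar\'e bundle vary. Replacing $\sK$ by its dual inverts the line bundles in Theorem \ref{main2}, so nothing depends on them. We do not claim that $\sK$ extends to an equivalence of derived categories over the singular fibers. We also do not treat curves of genus $0$ and $1$, which \cite{Go} allows.
\end{remark}

\section{Weakly parabolic Higgs bundles and their Hitchin map}\label{sec2}

\subsection{The stacks and their bases}
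Let $\chi:\g\to\fc=\ft/W$ be the Chevalley map. We fix homogeneous coordinates on $\fc$, each coming from one simple factor of $\g$. An invariant form identifies $\ft$ with $\check\ft$ and $\fc$ with $\check\fc$. Put
\[
\sH=\bigoplus_iH^0(C,L^{d_i}),\qquad \B=\sH\times_{\fc^D}\ft^D ,
\]
where $L|_D$ is trivialized by the residue. Since $d_i\geq2$, we have
\begin{equation}\label{eq:deg}
\deg L^{d_i}(-D)\geq 4g-4+\deg D\geq 2g+1 .
\end{equation}
So $\sH\to\fc^D$ is a surjective linear map with kernel $\A$, and $\B\cong\A\times\ft^D$ is an affine space. We write its points as $(a,m)$. The subspace $m=0$ is $\A$. By Riemann--Roch,
\[
n:=\dim\A=(g-1)\dim G+\deg D\cdot\dim G/B .
\]

Let $\N$ be the stack of triples $(E,\theta,Q)$ with finite automorphism group in which the residue at $c$ is only required to lie in the Borel subalgebra defined by $Q_c$. The image $m_c\in\ft$ of this residue in the abstract Cartan algebra is called the \emph{mass} at $c$. We define
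\[
f:\N\to\B,\qquad (E,\theta,Q)\mapsto\big(\chi(\theta),(m_c)\big).
\]
For the dual group we insert the longest element $w_0\in W$:
\begin{equation}\label{eq:dualmass}
\check f:\Nd\to\B,\qquad (\check E,\check\theta,\check Q)\mapsto\big(\chi(\check\theta),(w_0\check m_c)\big).
\end{equation}
The restrictions of $f$ and $\check f$ over $\A$ are $h$ and $\check h$. The bundles $\lambda(\E_c)$ and $V_\mu(\E_x)$ are defined on $\Nd$.

\begin{proposition}\label{prop:flat}
The stack $\N$ is smooth and $f$ is flat.
\end{proposition}

\begin{proof}
Let $\bb_Q$ and $\nn_Q$ be the subsheaves of $\ad E$ whose sections take values at $D$ in the Borel subalgebras and in their nilradicals. Deformations with fixed masses are governed by the complex
\[
\bb_Q\xrightarrow{[\theta,\,\cdot\,]}\nn_Q\otimes L .
\]
It is its own Serre dual, and its $\mathbb H^0$ vanishes because the automorphism group is finite. Hence $\mathbb H^2=0$, and $\N\to\ft^D$ is smooth of relative dimension $-2\chi(C,\bb_Q)=2n$.

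Consider for a moment the stack of all triples, with no condition on automorphisms. Its fiber over $0\in\B$ is the parabolic global nilpotent cone, which has dimension at most $n$ by \cite{BKV}. Scaling $\theta$ to zero moves any triple into this fiber. By semicontinuity, all fibers of $f$ have dimension at most $n=\dim\N-\dim\B$. As $\N$ and $\B$ are smooth, $f$ is flat.
\end{proof}

\subsection{Cameral curves}\label{sub:cameral}
We recall some constructions from \cite{DG} and \cite{Ngo}. The cameral curve of $a\in\sH$ is
\[
\pi:Y_a=\{(x,z):z\in\ft\otimes L_x,\ \chi(z)=a(x)\}\to C .
\]
Let $J_a$ be the group scheme of regular centralizers, and $\sP_a$ the Picard stack of $J_a$-torsors. These form a smooth Picard stack $\sP\to\sH$. We call a pair $(E,\theta)$ \emph{regular} if $\theta(x)$ is regular for all $x\in C$. The regular pairs with $\chi(\theta)=a$, if there are any, form a $\sP_a$-torsor.

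Over $\g^{\reg}$, the Grothendieck--Springer map is the projection $\g^{\reg}\times_\fc\ft\to\g^{\reg}$. This has two consequences. First, the flags of a regular triple are determined by its masses. So the open substack $\N^{\reg}$ of regular triples is obtained from regular pairs by base change to $\B$, and is smooth over $\B$. Second, if $(E,\theta)$ is regular, each $y=(x,z)\in Y_a$ determines a Borel subalgebra containing $\theta(x)$, namely the one in which $\theta(x)$ has image $z$. This gives a $B$-reduction of $\pi^*E$, and hence a $T$-bundle $\sT(E,\theta)$ on $Y_a$. The natural map $\pi^*J_a\to T$ turns $P\in\sP_a$ into a $T$-bundle $\iota(P)$ on $Y_a$, and
\begin{equation}\label{eq:twist}
\sT\big(P\cdot(E,\theta)\big)=\iota(P)\otimes\sT(E,\theta).
\end{equation}

Suppose $y=(x,z)$ with $z$ regular. Then $y$ identifies $J_a$ with $T$ on the formal disc at $x$. For $\lambda\in X_*(T)$, let $\AJ(y,\lambda)\in\sP_a$ be the torsor which is trivial on $C\setminus x$ and is $\sO(x)\otimes\lambda$ on this disc. We have
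\begin{equation}\label{eq:AJ}
\AJ(wy,w\lambda)=\AJ(y,\lambda)\qquad(w\in W).
\end{equation}
Any extension of $(E,\theta)|_{C\setminus x}$ across $x$ is $\AJ(y,\lambda)\cdot(E,\theta)$ for a unique $\lambda$. This $\lambda$ can be read off from $\sT$, which changes near $y$ by $\sO(y)\otimes\lambda$.

If the discriminant of $a$ is not identically zero, let $W_a\subset W$ be the monodromy group of $Y_a$, and $I_a\subset W_a$ the normal subgroup generated by the local monodromies. We use the following facts.
\begin{enumerate}
\item[(N1)] Let $\sH^0\subset\sH$ be the open set of sections transversal to the discriminant divisor. Every pair over $\sH^0$ is regular, and $Y_a$ is smooth for $a\in\sH^0$ \cite[\S4.7]{Ngo}.
\item[(N2)] In the affine Springer fiber of a regular semisimple element of $\g((t))$, the regular locus is dense \cite[\S3.10]{Ngo}.
\item[(N3)] The character group of $\pi_0(\sP_a)$ is the group of those $\kappa\in\check T^{W_a}$ for which $I_a$ lies in the Weyl group of the connected centralizer of $\kappa$ in $\check G$ \cite[\S4.10]{Ngo}.
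\item[(N4)] Over the open set where the discriminant is nonzero and $\ft^{W_a}=0$, the stack of pairs $(E,\theta)$ is Deligne--Mumford and proper \cite[\S II]{Fa}, \cite[\S6.1]{Ngo}.
\end{enumerate}
In \cite{Ngo} the twisting bundle is taken to be a square in order to have a Kostant section. These four statements do not depend on that choice.

\subsection{Sections attached to reduced fixed points}\label{sub:sections}
Let $N^-$ be the unipotent radical of $B^-$. Put $\rho^\vee=\sum\omega_i^\vee$, and $e=\sum e_i$ with $0\neq e_i\in\g_{\beta_i}$. Let $k:\fc\to e+\bb^-$ be the Kostant section. By \cite{Ko63,Ko78}, the elements of $e+\bb^-$ are regular, and
\begin{equation}\label{eq:kostant}
N^-\times\fc\to e+\bb^-,\qquad (\nu,b)\mapsto\Ad(\nu)k(b)
\end{equation}
is an isomorphism. So there is a unique morphism $\nu:\ft\to N^-$ with
\[
\Ad(\nu(z))\,k(\chi(z))=e+z .
\]

\begin{lemma}\label{lem:exist}
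There is a reduced fixed point of Borel type supported on $D$.
\end{lemma}

\begin{proof}
For minuscule $\mu_c$, the $T_{\ad}$-bundle $L^{-\rho^\vee}(\sum\mu_c\,c)$ carries a tautological $\varphi$ with multiplicities $\mu_c$. It lifts to $T$ if its degree $\sum\mu_c-(\deg L)\rho^\vee$ lies in the coroot lattice. This can be arranged, since $D\neq0$ and every class modulo the coroot lattice contains a minuscule coweight.
\end{proof}

Let $\xi=(E_T,\varphi,Q)$ be reduced and supported on $D$. We attach to it a triple $\sigma_\xi(a,m)$ depending algebraically on $(a,m)\in\B$.

On $C\setminus D$, the field $\varphi$ identifies the $T_{\ad}$-bundle of $E_T$ with $L^{-\rho^\vee}$. So $k(a)$ defines a Higgs field $\theta_a$ on $E_T\times^TG$ over $C\setminus D$. We call this pair the \emph{Kostant form}.

Let $c\in D$ and $\mu=\mu_c$. Choose a coordinate $t$ at $c$ and trivialize $L$ by $dt/t$. Trivialize $E_T$ on the formal disc so that $\varphi=\Ad(t^\mu)e$. Then $\theta_a=\Ad(t^\mu)k(a(t))$. Write $\bb(\mu)=u\bb$ with $u\in W$, and put $z=um_c$. Since $\chi(z)=a(0)$,
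\begin{equation}\label{eq:thetaprime}
\theta':=\Ad(\nu(z))\,k(a(t))\ \in\ e+z+t\,\bb^-[[t]] .
\end{equation}
We glue the Kostant form to the trivial bundle on the disc by the element $t^\mu\nu(z)t^{-\mu}\in N^-((t))$. On the disc the Higgs field becomes $\Ad(t^\mu)\theta'$. As $\mu$ is minuscule, this lies in $\g[[t]]$, and its value at $t=0$ lies in
\[
z+\sum_{\langle\beta_i,\mu\rangle=0}e_i+\bigoplus_{\langle\alpha,\mu\rangle=-1}\g_\alpha\ \subset\ \bb(\mu).
\]
We take $\bb(\mu)$ as the flag at $c$. Its mass is $u^{-1}z=m_c$. This defines $\sigma_\xi(a,m)$. By construction, its underlying bundle has a $B^-$-reduction whose associated $T$-bundle is $E_T$.

\begin{proposition}\label{prop:section}
The map $\sigma_\xi$ is a section of $f$ with $\sigma_\xi(0)=\xi$, and $f$ is smooth along it. If $\xi$ is a smooth fixed point, then $\sigma_\xi$ identifies $\A$ with $W^+_\xi$.
\end{proposition}

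\begin{proof}
For $s\in\Gm$ we have $s\,k(b)=\Ad(\rho^\vee(s))k(s\cdot b)$ and $\nu(sz)=\rho^\vee(s)^{-1}\nu(z)\rho^\vee(s)$. So $\sigma_\xi(s\cdot(a,m))$ is isomorphic to $s\cdot\sigma_\xi(a,m)$. Clearly $\sigma_\xi(0)=\xi$.

Conjugation by $t^{-\mu}$ carries the Iwahori subalgebra of $\bb(\mu)$ to that of $\bb$. An infinitesimal automorphism of $\xi$ is therefore a holomorphic section of $L^{-\rho^\vee}(\g^e)=\bigoplus L^{1-d_i}$, hence zero. Finiteness of the automorphism group is an open, $\Gm$-invariant condition. So $\sigma_\xi$ takes values in $\N$. Since $\N$ is smooth and $f\sigma_\xi=\mathrm{id}$, the map $f$ is smooth along $\sigma_\xi$.

If $\xi$ is smooth, the same openness argument shows that all $\sigma_\xi(a,0)$ are stable, and they flow to $\xi$. The section $\A\to W^+_\xi$ is a closed immersion of affine spaces of the same dimension, hence an isomorphism.
\end{proof}

\section{Fibers in codimension one}\label{sec3}

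Let $\B^0\subset\B$ be the preimage of $\sH^0$. For $d\in\pi_1(G)$, let $\N^d\subset\N$ be the open and closed substack on which $E$ has topological type $d$.

\begin{proposition}\label{prop:irr}
Outside a closed subset of codimension at least two in $\B$, every fiber of $\N^d\to\B$ is irreducible and has dense regular locus. The complement of $\N^{\reg}$ in $\N$ has codimension at least two.
\end{proposition}

\begin{proof}
The map $\B\to\sH$ is finite, and each hyperplane $\alpha(m_c)=0$ meets $\B^0$ by Lemma \ref{lem:bertini}. Using also Lemma \ref{lem:coxeter}, we may remove a closed subset of codimension at least two so that every remaining $(a,m)$ has the following properties:
\begin{enumerate}
\item[(i)] either $a\in\sH^0$, or all $m_c$ are regular;
\item[(ii)] the discriminant of $a$ is nonzero, and the image of $I_a$ in the Weyl group of each simple factor contains a Coxeter element.
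\end{enumerate}

By (i) and (N1), every pair with invariant $a$ has regular residues. So the flags are determined by $m$, and the fiber is the stack of pairs with invariant $a$. These have finite automorphism groups by (ii) and (N4). Such a pair is regular away from the zeros of the discriminant. We may vary its lattice at each of these zeros inside the affine Springer fiber, leaving it unchanged elsewhere. Thus (N2) shows that the regular pairs are dense in the fiber.

Let $\kappa$ be as in (N3), and lift it to $\tilde\kappa$ in the simply connected cover of $\check G$. The Weyl group of the connected centralizer of $\kappa$ is generated by the reflections in the roots which are trivial on $\kappa$. So it fixes $\tilde\kappa$. By (ii), each simple component of $\tilde\kappa$ is fixed by a Coxeter element. In a simply connected group, the elements of the maximal torus fixed by a Coxeter element are central. Hence $\kappa\in Z(\check G)$, and $\sP_a$ has at most $|\pi_1(G)|$ connected components.

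Twisting by $\AJ(y,\lambda)$ changes the topological type by the class of $\lambda$, so all $|\pi_1(G)|$ types occur among the regular pairs. The regular pairs of a given type therefore form a connected smooth stack. This proves the first assertion. The second follows from it, from (N1), and from the flatness of $f$.
\end{proof}

\begin{lemma}\label{lem:pic}
Let $p:\sX\to S$ be a flat morphism from a smooth algebraic stack to an affine space. Suppose $\sX$ is a finite disjoint union of open substacks $\sX_j$, such that the nonempty fibers of $\sX_j$ over the points of codimension one of $S$ are irreducible and generically reduced. Let $U\subset S$ be open and dense. Then the restriction
\[
\Pic(\sX)\to\Pic(p^{-1}U)
\]
is injective. It is bijective if $p^{-1}U$ is quasi-compact.
\end{lemma}

\begin{proof}
We may assume $\sX=\sX_j$. By flatness, a prime divisor of $\sX$ disjoint from $p^{-1}U$ dominates a prime divisor $\{q=0\}\subset S\setminus U$, with $q$ an irreducible polynomial. By hypothesis it is the divisor of $p^*q$. So there are finitely many such prime divisors, and all are principal. A trivialization of a line bundle over $p^{-1}U$ can thus be multiplied by a rational function so as to have neither zeros nor poles. This proves injectivity.

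For surjectivity, choose a quasi-compact open substack containing $p^{-1}U$ and the generic points of these divisors. Extend the given line bundle to a coherent sheaf on it, take the double dual, and push forward to $\sX$. The complement of the open substack has codimension at least two, so the result is reflexive of rank one. As $\sX$ is smooth, it is a line bundle.
\end{proof}

By Propositions \ref{prop:flat} and \ref{prop:irr}, the lemma applies to $\N$ and $\Nd$ over $\B$. It also applies to every smooth open substack of $\N\times_\B\Nd$.

\section{The Poincar\'e bundle}\label{sec4}

\subsection{Construction}
We start from the duality theorem for smooth cameral curves. It is proved in \cite{DP} for the canonical bundle, and in \cite[\S3]{CZ} for a general twisting line bundle.

\begin{theorem}[Donagi--Pantev, Chen--Zhu]\label{thm:CZ}
Over $\sH^0$ there is a bimultiplicative line bundle $\sK^0$ on $\sP\times_{\sH^0}\check\sP$ which identifies each of these Picard stacks with the dual of the other. For $\lambda\in X_*(T)$ it satisfies
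\begin{equation}\label{eq:HW}
\sK^0\big|_{(\AJ(y,\lambda),\,\check P)}\ \cong\ \lambda\big(\iota(\check P)\big)_y^{-1},
\end{equation}
in families of $(a,y,\check P)$.
\end{theorem}

Formula \eqref{eq:HW} expresses the construction of the duality as pull-back along the Abel--Jacobi map. We have replaced $\sK^0$ by its dual if necessary to obtain the exponent $-1$.

Let $\N^{\sm}$ and $\Nd^{\sm}$ be the loci where $f$ and $\check f$ are smooth, and put
\[
\mathcal U=(\N^{\sm}\times_\B\Nd)\cup(\N\times_\B\Nd^{\sm}).
\]
Over $\B^0$ all triples are regular. So the sections $\sigma_{\xi^0}$ and $\sigma_{\check\xi^0}$ identify $\N$ and $\Nd$ over $\B^0$ with the pull-backs of $\sP$ and $\check\sP$. (The second section is composed with $m\mapsto w_0m$, in accordance with \eqref{eq:dualmass}.) In this way $\sK^0$ becomes a line bundle on $\mathcal U|_{\B^0}$.

\begin{theorem}\label{thm:kernel}
Up to isomorphism, there is a unique line bundle $\widetilde\sK$ on $\mathcal U$ whose restriction over $\B^0$ is $\sK^0$.
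\end{theorem}

\begin{proof}
The two open pieces of $\mathcal U$ are smooth over $\Nd$ and over $\N$ respectively, so $\mathcal U$ is smooth. The stack $\mathcal U|_{\B^0}$ is quasi-compact, since $\sP$ and $\check\sP$ are of finite type over $\sH^0$. Apply Lemma \ref{lem:pic}.
\end{proof}

As $f$ is flat, $\N^{\sm}\cap\M=\M^{\sm}$, and similarly for $\check G$. So $\mathcal U|_\A$ is the stack appearing in Theorem \ref{main1}.

\begin{definition}
The \emph{Poincar\'e bundle} $\sK$ is the restriction of $\widetilde\sK$ to $\mathcal U|_\A$.
\end{definition}

\subsection{Generic strongly parabolic fibers}
In general $\A$ is disjoint from $\B^0$, so we have to check that $\sK$ deserves its name. Let $\A^\circ\subset\A$ be the open set of sections $a$ such that
\begin{enumerate}
\item[(a)] $a$ is transversal to the discriminant over $C\setminus D$;
\item[(b)] for each simple factor, the coordinate of $a$ of highest degree has a simple zero at every $c\in D$, as a section of a power of $L$.
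\end{enumerate}
It is nonempty by Lemma \ref{lem:bertini}.

\begin{proposition}\label{prop:generic}
Over $\A^\circ$ the maps $h$ and $\check h$ are smooth and proper, and the automorphism groups are $Z(G)$ and $Z(\check G)$. The coarse spaces of the components containing the chosen origins are dual abelian schemes, with Poincar\'e bundle $\sK$. The action of $Z(\check G)$ on $\sK$ identifies the set of components of a fiber of $h$ with the character group of $Z(\check G)$, and the same holds with $G$ and $\check G$ exchanged.
\end{proposition}

\begin{proof}
We first show that every pair with invariant $a\in\A^\circ$ is regular. Away from $D$ this follows from (a), as in (N1). At $c\in D$ we may assume $\g$ simple, with Coxeter number $\ell$ and highest invariant $p$. The residue $r$ is nilpotent, and (b) gives $dp(r)\neq0$. Let $H$ be the semisimple element of an $\mathfrak{sl}_2$-triple through $r$. By equivariance and homogeneity, $dp(r)\in\g^*\cong\g$ is an eigenvector of $\ad H$ with eigenvalue $2(\ell-1)$. The highest root has height $\ell-1$, and the labels of a weighted Dynkin diagram are at most $2$. So all labels of $r$ equal $2$, and $r$ is regular.

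The monodromy of $Y_a$ at $c$ is a Coxeter element (see the proof of Lemma \ref{lem:coxeter}), so (N4) applies near $a$. An automorphism of a pair over $a$ has finite order. Its value at $c$ centralizes a regular nilpotent element, so it is central. An automorphism of finite order has constant conjugacy class along $C$, so the automorphism itself is central.

By properness, there is an open neighborhood $\Omega$ of $\A^\circ$ in $\B$ over which, for both groups, all triples are regular and have only central automorphisms. Over $\Omega$ the stacks $\N$ and $\Nd$ are smooth and proper, and the origins identify them with $\sP$ and $\check\sP$. The coarse spaces $P$ and $\check P$ of the neutral components are abelian schemes.

The characters by which the centers act on $\widetilde\sK$ are locally constant. As $\Omega$ is connected and meets $\B^0$, the assertion on components follows from Theorem \ref{thm:CZ}, and $\widetilde\sK$ descends to $P\times_\Omega\check P$. It is fiberwise trivial along the two zero sections, since this closed condition holds over $\Omega\cap\B^0$. So it defines a homomorphism from $P$ to the dual of $\check P$. The induced map of the local systems $H_1(\,\cdot\,,\mathbb Z)$ is an isomorphism over $\Omega\cap\B^0$, hence over $\Omega$. Therefore the homomorphism is an isomorphism. Restricting to $\A^\circ$ finishes the proof.
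\end{proof}

Together with Theorem \ref{thm:kernel}, this proves Theorem \ref{main1}.

\section{Mirrors of very stable sections}\label{sec5}

Let $\B^{00}\subset\B^0$ be the dense open subset on which all $m_c$ are regular. For $(a,m)\in\B^{00}$ and $c\in D$, put
\[
y_c=(c,w_0m_c)\in Y_a .
\]
By \eqref{eq:dualmass}, the Borel subalgebra which $y_c$ determines for a point of $\check f^{-1}(a,m)$ is that of its flag $\check Q_c$.

\begin{proposition}\label{prop:hecke}
Let $\xi$ be reduced, supported on $D$ and comparable with $\xi^0$. Then over $\B^{00}$
\[
\sigma_\xi\ \cong\ \Big(\bigotimes_{c\in D}\AJ(y_c,\mu_c-\mu_c^0)\Big)\cdot\sigma_{\xi^0}.
\]
\end{proposition}

\begin{proof}
An isomorphism between the two pairs $(E_T,\varphi)$ extends over $C\setminus D$, where both multiplicities vanish. It identifies the two Kostant forms. So $\sigma_\xi(a,m)$ and $\sigma_{\xi^0}(a,m)$ differ by $\bigotimes_c\AJ(y_c,\lambda_c)$ for unique $\lambda_c\in X_*(T)$. Since $\B^{00}$ is reduced, it suffices to compute $\lambda_c$ at each closed point, and we may do so in the adjoint group. There we compare both sections with the ordinary Kostant section, for which all multiplicities vanish. Thus we may assume $\mu_c^0=0$.

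We use the notation of Subsection \ref{sub:sections}, and put $y'=(c,z)$, where $z=um_c$. As $z$ is regular, $Y_a\to C$ is \'etale at $y'$. The branch through $y'$ gives a family of Borel subalgebras over the disc which contain $\theta'$. By \eqref{eq:thetaprime} its value at $t=0$ is $\bb$. So it has the form $\Ad(\nu_1)\bb$, with
\[
\nu_1\in N^-[[t]],\qquad \nu_1\equiv1\pmod t .
\]
In the trivialization of $\sigma_\xi(a,m)$, the same family is $\Ad(t^\mu\nu_1t^{-\mu})\bb$. Because $\mu$ is minuscule and $\nu_1\equiv1$, we have $t^\mu\nu_1t^{-\mu}\in N^-[[t]]$.

Hence, for both sections, this family of Borel subalgebras is opposite to the $B^-$-reduction on the whole disc. Near $y'$, the bundle $\sT$ is therefore the $T$-bundle of the $B^-$-reduction. That bundle is $L^{-\rho^\vee}$ for $\sigma_{\xi^0}$ and $L^{-\rho^\vee}(\mu\,c)$ for $\sigma_\xi$. The two $B^-$-reductions agree on the punctured disc, and so do these identifications. Thus the modification at $c$ is $\AJ(y',\mu)$.

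Finally, $\mu$ is antidominant for $\bb(\mu)=u\bb$, so $u^{-1}\mu=w_0\mu$. The element $w_0u^{-1}$ fixes $\mu$ and sends $y'$ to $y_c$. By \eqref{eq:AJ}, $\AJ(y',\mu)=\AJ(y_c,\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{prop:section}, the map $(\sigma_\xi\circ\check f,\mathrm{id}):\Nd\to\N\times_\B\Nd$ takes values in $\mathcal U$. Let $\mathcal F$ be the pull-back of $\widetilde\sK$. It is a line bundle on $\Nd$ whose restriction to $\Md$ is $\FM(\sO_{W^+_\xi})$.

Put $\lambda_c=\mu_c-\mu^0_c$. Over $\B^{00}$, write the points of $\Nd$ as $\check P\cdot\sigma_{\check\xi^0}$. By Proposition \ref{prop:hecke} and Theorem \ref{thm:CZ},
\[
\mathcal F\cong\bigotimes_c\lambda_c\big(\iota(\check P)\big)^{-1}_{y_c}\qquad\text{over }\B^{00}.
\]
By the choice of $y_c$, the fiber of $\sT$ at $y_c$ is the $\check T$-bundle induced by $\E_c$. So \eqref{eq:twist} shows that $\lambda_c(\iota(\check P))_{y_c}$ and $\lambda_c(\E_c)$ differ by a line bundle pulled back from $\B^{00}$. That line bundle is trivial, because $\B^{00}$ is open in an affine space.

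Thus $\mathcal F$ and $\bigotimes_c\lambda_c(\E_c)^{-1}$ are isomorphic over $\B^{00}$. By Lemma \ref{lem:pic} they are isomorphic on $\Nd$. Now restrict to $\Md$.
\end{proof}

\begin{remark}\label{rem:generic}
The masses are essential in this argument, because Lemma \ref{lem:pic} fails for $\Md\to\A$. Over $\A^\circ$ the residue at $c$ is regular nilpotent, so its simple root components trivialize $\beta(\E_c)$ for all simple roots $\beta$ of $\check G$. Hence the restriction of $\lambda(\E_c)$ over $\A^\circ$ depends only on the class of $\lambda$ in $\pi_1(G)$. On $\Md$, however, the bundles $\lambda(\E_c)$ are pairwise non-isomorphic. To see this, restrict them to the variety of flags $\check Q_c$ on a fixed stable bundle with zero Higgs field.
\end{remark}

\begin{remark}
The element $w_0$ in \eqref{eq:dualmass} is a normalization of the duality. If it is replaced by $ww_0$, the same proof gives the formula of Theorem \ref{main2} with $w(\mu_c-\mu_c^0)$ in place of $\mu_c-\mu_c^0$.
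\end{remark}

\section{Mirrors of the other very stable upward flows}\label{sec6}

Let $\xi=(E_T,\varphi,Q)$ be as in Theorem \ref{main3}, and let $S=\{x\notin D:\mu_x\neq0\}$. Replacing $E_T$ by $E_T(-\sum_{x\in S}\mu_x\,x)$ gives a reduced point $\eta$ which is supported on $D$ and comparable with $\xi^0$. We trivialize $L$ at the points of $S$.

\subsection{Parabolic subalgebras containing a regular element}
For minuscule $\mu\in X_*(T)$, let $P_\mu\supset B$ and $\check P_\mu\supset\check B$ be the parabolic subgroups whose Weyl group is the stabilizer $W_\mu$ of $\mu$. For $v\in\g$, let $Z_v\subset G/P_\mu$ be the scheme of parabolic subalgebras containing $v$. Over $\g^{\reg}$, the family of the $Z_v$ is
\begin{equation}\label{eq:partial}
\g^{\reg}\times_\fc\ft/W_\mu .
\end{equation}
Indeed, the natural map from the family to \eqref{eq:partial} is finite and birational, and its target is smooth. The same holds for $\check G$. The line bundle $\sO(1)$ on $\check G/\check P_\mu\subset\mathbb P(V_\mu)$ is attached to the character $-\mu$.

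\begin{lemma}\label{lem:minuscule}
For $v\in\check\g^{\reg}$, the restriction map $V_\mu^*\to H^0(Z_v,\sO(1))$ is an isomorphism.
\end{lemma}

\begin{proof}
This is a map of vector bundles of the same rank $|W/W_\mu|$ on $\check\g^{\reg}$, so it suffices to check it in codimension one. If $v$ is regular semisimple, $Z_v$ is the set of weight lines, and these span $V_\mu$.

At a general point of the discriminant, the centralizer of the semisimple part $v_s$ has semisimple rank one. Since $\mu$ is minuscule, the fixed locus of $v_s$ in $\check G/\check P_\mu$ is a disjoint union of points and lines, and their linear spans give a direct sum decomposition of $V_\mu$. The nilpotent part of $v$ has a double zero on each line. So $Z_v$ contains the isolated points and a double point on each line, and again it spans $\mathbb P(V_\mu)$.
\end{proof}

\subsection{The upward flow}
Put
\[
\B_S=\B\times_{\fc^S}\prod_{x\in S}\ft/W_{\mu_x},\qquad \A_S=\B_S\times_\B\A .
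\]
These are finite and flat over $\B$ and $\A$, and $\Gm$ contracts them to a single point $o$.

The Hecke modifications of type $\mu_x$ of a bundle $E$ at $x$ are parametrized by $E_x/P_{\mu_x}$. A Higgs field extends to the modification exactly when its value at $x$ lies in the corresponding parabolic subalgebra. The Higgs field of $\sigma_\eta$ is regular at the points of $S$. So by \eqref{eq:partial}, modifying $\sigma_\eta$ at these points gives a $\Gm$-equivariant family of triples $\tau$ over $\B_S$. The only parabolic subalgebra of type $P_{\mu_x}$ containing $e$ is the standard one, so $\tau(o)=\xi$. As in Proposition \ref{prop:section}, it follows that $\tau$ maps $\B_S$ to $\N$ and $\A_S$ to $W^+_\xi$.

\begin{proposition}\label{prop:flow}
The map $\tau:\A_S\to W^+_\xi$ is an isomorphism, and $\B_S$ is an affine space.
\end{proposition}

\begin{proof}
Suppose $\tau(p)\cong\tau(p')$ with $p,p'\in\A_S$. Both points lie over the same $a$, and both triples equal the Kostant form on $C\setminus(D\cup S)$. So the isomorphism is given there by an automorphism $\gamma$ of the Kostant form. For $s\in\Gm$, the conjugate $\rho^\vee(s)^{-1}\gamma\rho^\vee(s)$ is an isomorphism between $\tau(sp)$ and $\tau(sp')$. Both families extend to $s=0$, with limit $\xi$.

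The stack of stable triples with automorphism group $Z(G)$ is a $Z(G)$-gerbe over a quasi-projective variety, so it is separated. Hence the isomorphism extends to $s=0$. This means that $\gamma$ takes values in $B^-$. An element of $B^-$ centralizing $k(b)$ has a torus part which fixes $e$, and is therefore central. Its unipotent part is then trivial by \eqref{eq:kostant}. So $\gamma$ is central, the two modifications coincide, and $p=p'$.

Thus $\tau:\A_S\to W_\xi^+$ is injective. It is finite because $\A_S$ is finite over $\A$. By \eqref{eq:deg}, a general $a\in\A$ is regular semisimple at all points of $S$. So $\A_S$ is flat and generically \'etale over $\A$, and hence reduced of pure dimension $n$. Since $W^+_\xi$ is an affine space of dimension $n$, Zariski's main theorem shows that $\tau$ is an isomorphism.

The map $\B_S\to\ft^D$ is flat, and its fiber $\A_S$ is smooth. So $\B_S$ is smooth at $o$. A positively graded affine variety which is smooth at its vertex is an affine space.
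\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\mathcal F$ be the pull-back of $\widetilde\sK$ by $\tau\times\mathrm{id}$ to $\B_S\times_\B\Nd^{\sm}$, and let $q$ be the projection to $\Nd^{\sm}$. As $q$ is finite and flat, $q_*\mathcal F$ is a vector bundle and its formation commutes with base change. By Proposition \ref{prop:flow}, its restriction to $\Md^{\sm}$ is $\FM(\sO_{W^+_\xi})$.

By \eqref{eq:partial} for $\check G$, the stack $\sX=\B_S\times_\B\Nd^{\reg}$ is the fiber product over $\Nd^{\reg}$ of the schemes $Z_{\check\theta(x)}$, $x\in S$. Let $\sO_x(1)$ be the corresponding line bundles. We claim that on $\sX$
\begin{equation}\label{eq:claim}
\mathcal F\ \cong\ \bigotimes_{c\in D}(\mu_c-\mu_c^0)(\E_c)^{-1}\otimes\bigotimes_{x\in S}\sO_x(1).
\end{equation}

Consider the dense open subset of $\B_S$ where $(a,m)\in\B^{00}$ and $a$ is regular semisimple at $S$. There a point of $\B_S$ determines a point $y_x\in Y_a$ over each $x\in S$, up to $W_{\mu_x}$, and the modification at $x$ is $\AJ(y_x,\mu_x)$. With Proposition \ref{prop:hecke}, this gives
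\[
\tau\ \cong\ \Big(\bigotimes_{c\in D}\AJ(y_c,\mu_c-\mu_c^0)\otimes\bigotimes_{x\in S}\AJ(y_x,\mu_x)\Big)\cdot\sigma_{\xi^0}.
\]
By \eqref{eq:HW} and \eqref{eq:twist}, the two sides of \eqref{eq:claim} are isomorphic on each fiber over this open set. These fibers are smooth and proper. By the see-saw principle, on each connected component the two sides differ by a line bundle pulled back from the open set, and such a line bundle is trivial.

The map $\sX\to\B_S$ is smooth. As $\B_S$ is finite over $\B$, Proposition \ref{prop:irr} shows that it satisfies the hypothesis of Lemma \ref{lem:pic}. This proves \eqref{eq:claim}.

By Lemma \ref{lem:minuscule} and the projection formula, $q_*\mathcal F$ is isomorphic on $\Nd^{\reg}$ to the vector bundle in the statement of the theorem. The complement of $\Nd^{\reg}$ has codimension at least two by Proposition \ref{prop:irr}, so the isomorphism extends to $\Nd^{\sm}$. Restricting to $\Md^{\sm}$ finishes the proof.
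\end{proof}

\section{Appendix}

We prove here the two facts on generic cameral curves used above.

\begin{lemma}\label{lem:bertini}
The set $\A^\circ$ is nonempty, and each hyperplane $\alpha(m_c)=0$ in $\B$ meets $\B^0$.
\end{lemma}

\begin{proof}
Fix $m$. The sections $a$ with $(a,m)\in\B$ form a translate of $\A$. By \eqref{eq:deg} the bundles $L^{d_i}(-D)$ are globally generated. So the value of $a$ at a given point of $C\setminus D$, or its first derivative at a given point of $D$, can be prescribed arbitrarily. By generic smoothness, a general $a$ is transversal to the discriminant over $C\setminus D$.

For $m=0$, a general $a$ also satisfies condition (b), which gives the first assertion. For the second, let $m$ be general in the hyperplane $\alpha(m_c)=0$. Then $a(c)$ is a smooth point of the discriminant, and $a$ avoids the discriminant at the other points of $D$. A general $a$ is then transversal at $c$ as well.
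\end{proof}

\begin{lemma}\label{lem:coxeter}
Suppose $\g$ is simple. Outside a closed subset of codimension at least two in $\sH$, the discriminant of $a$ is nonzero and $I_a$ contains a Coxeter element.
\end{lemma}

\begin{proof}
Let $\ell$ be the Coxeter number. By \cite{Ko59}, there is a regular vector $v\in\ft$ on which a Coxeter element acts by $e^{2\pi i/\ell}$. All coordinates of $\chi(v)$ vanish except the one of degree $\ell$. Suppose all coordinates of $a$ vanish at $t=0$, and the one of degree $\ell$ has a simple zero. Then $Y_a$ has a branch $z=t^{1/\ell}(v'+O(t^{1/\ell}))$, with $v'$ a nonzero multiple of $v$. So its monodromy at $t=0$ is a Coxeter element.

Let $\Sigma\subset\sH$ be the set where the conclusion of the lemma fails. It is $\Gm$-invariant. It is constructible, because the monodromy is locally constant along the strata on which the zeros of the discriminant have fixed multiplicities. Suppose its closure has codimension at most one. Then $\overline\Sigma$ contains a $\Gm$-invariant hypersurface, which passes through the origin.

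Let $\Pi\subset H^0(C,L^\ell)\subset\sH$ be a general two-dimensional subspace. Since $L^\ell$ is very ample of degree at least $6$, every nonzero element of $\Pi$ has a simple zero. The hypersurface meets $\Pi$ in a point $a_0\neq0$. The monodromy of $Y_{a_0}$ along a small circle around a simple zero of $a_0$ is a Coxeter element. For all $a$ near $a_0$ in the classical topology, the discriminant has no zero on this circle and the monodromy along it is the same. The circle bounds a disc, so this monodromy lies in $I_a$.

Hence a classical neighborhood of $a_0$ is disjoint from $\Sigma$. But a constructible set is classically dense in its Zariski closure, and $a_0\in\overline\Sigma$. This is a contradiction.
\end{proof}

\end{document}
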